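\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref,a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mM}{\mathfrak{M}}
\newcommand{\mR}{\mathfrak{R}}

\begin{document}
\title[An elementary classification of some torus manifolds]
{An elementary proof of the Choi--Kuroki classification of torus manifolds
with codimension one extended actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Torus manifold, Cohomological rigidity, Projective bundle,
Sphere bundle, Twistor fibration}
\subjclass[2020]{Primary 57S25; Secondary 55R25}

\begin{abstract}
Choi and Kuroki studied a class $\mM$ of torus manifolds, consisting of
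projective bundles and sphere bundles over complex projective spaces. They proved
that the cohomology ring and the real characteristic classes classify $\mM$ up to
diffeomorphism, and they found which of these invariants each manifold needs.

We give a short proof of their whole theorem. It does not use Bott periodicity,
the computation of any $K$- or $KO$-group, or the rigidity theorem for two-stage
generalized Bott manifolds. The necessary bundle isomorphisms come from the
tangent bundle of $\C P^\ell$ and the fibration $\C P^3\to S^4$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

Let a torus act smoothly and effectively on a closed oriented manifold of twice
its dimension. If the action has a fixed point, the manifold is called a
\emph{torus manifold} \cite{HM}. Kuroki \cite{K} classified the torus manifolds
whose action extends, with an orbit of codimension one, to a compact connected Lie
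group having the given torus as a maximal torus. Two basic families in his
classification are
\begin{align*}
A(\ell,\rho,k_1,k_2)&=S^{2\ell+1}\times_{S^1}P(\C_\rho^{k_1}\oplus\C^{k_2})
  &&(k_2\ge1),\\
B(\ell,\rho,k_1,k_2)&=S^{2\ell+1}\times_{S^1}S(\C_\rho^{k_1}\oplus\R^{2k_2+1})
  &&(k_2\ge0).
\end{align*}
Here $\ell,k_1\ge1$ and $\rho\in\Z$, while $P$ and $S$ stand for the projective
space and the unit sphere. The circle acts by scalars on
$S^{2\ell+1}\subset\C^{\ell+1}$, with weight $\rho$ on $\C_\rho$, and trivially on
the other summands. We write $\mM$ for the union of the two families.

The \emph{cohomological rigidity problem} \cite{MS} asks whether the integral
cohomology ring determines a manifold within a given class. For toric manifolds,
counterexamples were recently given by Fu, Gong, Ivanov and Li \cite{FGIL}. For
$\mM$, a complete answer is due to Choi and Kuroki \cite[Theorem 3.1]{CK}: some
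members are determined by the ring, some need the Pontrjagin class as well, and
the others need the Stiefel-Whitney class. Our aim is to give a simpler proof of
this result (see Theorem~\ref{thm-main}).

The proof in \cite{CK} imports two substantial results. One is the cohomological
rigidity of two-stage generalized Bott manifolds, due to Choi, Masuda and Suh
\cite[Section 6]{CMS}, which in turn uses the absence of torsion in
$K(\C P^\ell)$. The other is the structure of the ring $KO(\C P^\ell)$ for
$\ell=2,3$. It then treats three ranges of $\ell$ by different methods and sorts
the cohomology rings of the sphere bundles into isomorphism classes. We assume only
textbook facts on vector bundles and characteristic classes, and we replace these
steps by three observations.
\begin{itemize}
\item Two projective bundles in $\mM$ can be compared through a cohomology
relation of lowest degree.
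\item Writing the tangent bundle of $\C P^3$ in two ways supplies the relation
between real bundles that was taken from $KO$-theory.
\item A sphere bundle in $\mM$ with fibre of dimension at least four is
cohomologically rigid exactly when the discriminant of its quadratic relation is
non-zero.
\end{itemize}

Several ingredients are not new. The plan of obtaining diffeomorphisms from stable
isomorphisms of vector bundles is that of \cite{CK,CMS}, and the comparison of
$p_1$, $p_2$ and $w_2$ comes from \cite{CK}. Lemma~\ref{lem-complex} is a case of
a lemma in \cite[Section 5]{CMS}, here deduced directly from the classical Koszul
relation. Steps (i) and (iii) in the proof of Proposition~\ref{prop-A} adapt
arguments from \cite[Section 6]{CMS}. The statement of Lemma~\ref{lem-real} is
classical and is quoted in \cite{CK}. The twistor fibration, which we use to prove
it, is used by Shen \cite{Sh} to construct bundles over $\C P^3$ once they have been
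classified by $p_1$. Finally, an invariant of the same kind as our discriminant
occurs in Malm's work on cohomology rings of sphere bundles \cite{Ma}, and the
computation in Lemma~\ref{lem-disc} appears for $S^2$-bundles in
\cite[Section 4]{FGIL}.

Section~\ref{sec:2} records the invariants of the manifolds in $\mM$.
Section~\ref{sec:3} contains the statement of the theorem and three lemmas on
vector bundles, and Section~\ref{sec:4} contains its proof. Section~\ref{sec:5}
comments on bundles with several weights.

\section{Topological invariants}\label{sec:2}

We fix the following notation.
\begin{itemize}
\item $H^*(X)$ is integral cohomology, and ring isomorphisms are graded.
\item $p$ and $w$ are the total Pontrjagin and Stiefel-Whitney classes.
\item $\underline{\C}$ and $\underline{\R}$ are trivial line bundles. All bundles
are smooth.
\item $\gamma_a=S^{2\ell+1}\times_{S^1}\C_a$ is the $a$-th tensor power of the
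hyperplane bundle over $\C P^\ell$. The bundles $\gamma_a$ and $\gamma_{-a}$ are
conjugate, hence isomorphic over $\R$.
\item $x=c_1(\gamma_1)$, and
$R=H^*(\C P^\ell)=\Z[x]/\langle x^{\ell+1}\rangle$.
\end{itemize}
The complex tangent bundle $\tau$ of $\C P^\ell$ satisfies
\begin{equation}\label{euler}
\tau\oplus\underline{\C}\cong\gamma_1^{\oplus(\ell+1)};
\end{equation}
see \cite[\S14]{MiSt}. Given parameters $(\ell,\rho,k_1,k_2)$, put
\[
E=\gamma_\rho^{\oplus k_1}\oplus\underline{\C}^{\oplus k_2},\qquad
n=k_1+k_2,\qquad
e=c_n(E)=\begin{cases}\rho^nx^n&\text{if }k_2=0,\\ 0&\text{if }k_2>0.\end{cases}
\]
Then $A(\ell,\rho,k_1,k_2)=P(E)$ and
$B(\ell,\rho,k_1,k_2)=S(E\oplus\underline{\R})$. Primed letters will denote the
same data for a second manifold $M'$.

\subsection{Topological invariants of the projective bundles}

Let $y\in H^2(P(E))$ be the first Chern class of the dual of the tautological line
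bundle. The projective bundle formula \cite[Chapter 17]{H} states that
$H^*(P(E))=R[y]/\langle\sum_i c_i(E)y^{n-i}\rangle$. Thus
\begin{equation}\label{ring-A}
H^*(A(\ell,\rho,k_1,k_2))=\Z[x,y]/\langle x^{\ell+1},f\rangle,
\qquad f=y^{k_2}(y+\rho x)^{k_1}.
\end{equation}
The characteristic classes of these manifolds will not be needed.

\subsection{Topological invariants of the sphere bundles}

\begin{proposition}\label{prop-inv}
For $M=B(\ell,\rho,k_1,k_2)$ we have
\begin{gather*}
H^*(M)=R[z]/\langle z^2-ez\rangle,\qquad \deg z=2n,\\
p(M)=(1+x^2)^{\ell+1}(1+\rho^2x^2)^{k_1},\qquad
w(M)=(1+x)^{\ell+1}(1+\rho x)^{k_1}\bmod 2.
\end{gather*}
\end{proposition}

\begin{proof}
The manifold $M$ is the fibrewise one-point compactification of $E$. The Thom class
$U$ of $E$ lies in the cohomology of $M$ relative to the section at infinity, and
$U^2=eU$ \cite[\S9]{MiSt}. Its image $z\in H^{2n}(M)$ restricts to a generator on
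each fibre, so $\{1,z\}$ is an $R$-basis of $H^*(M)$ by the Leray--Hirsch theorem.

The outward normal trivializes the normal bundle of $M$ in
$E\oplus\underline{\R}$. Hence $TM\oplus\underline{\R}$ is the pull-back of
$\tau\oplus E\oplus\underline{\R}$. As $H^*(M)$ has no torsion, \eqref{euler} and
the Whitney formula give $p(M)$ and $w(M)$.
\end{proof}

In particular, the characteristic classes of $M$ satisfy
\begin{equation}\label{classes}
\begin{gathered}
w_2=(\ell+1+k_1\rho)x\bmod 2,\\
p_1=(\ell+1+k_1\rho^2)x^2,\qquad p_1^2-2p_2=(\ell+1+k_1\rho^4)x^4.
\end{gathered}
\end{equation}

\section{Main theorem and preliminaries}\label{sec:3}

\subsection{Main theorem}

We use the terminology of \cite{CK}. Call $M\in\mM$ \emph{cohomologically rigid}
if it is diffeomorphic to every $M'\in\mM$ for which there is a ring isomorphism
$\phi\colon H^*(M)\to H^*(M')$. Call it \emph{rigid by the cohomology ring and the
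Pontrjagin class} if this holds whenever $\phi(p(M))=p(M')$. Rigidity \emph{by the
cohomology ring and the Stiefel-Whitney class} is defined likewise, using the
reduction of $\phi$ modulo $2$. Consider three disjoint subsets of $\mM$:
\begin{itemize}
\item $\mR_1$, the cohomologically rigid manifolds;
\item $\mR_2$, those outside $\mR_1$ which are rigid by the cohomology ring and the
Pontrjagin class;
\item $\mR_3$, those outside $\mR_1\cup\mR_2$ which are rigid by the cohomology
ring and the Stiefel-Whitney class.
\end{itemize}

\begin{theorem}[Choi--Kuroki]\label{thm-main}
Two manifolds in $\mM$ are diffeomorphic if and only if some isomorphism of their
cohomology rings preserves the Pontrjagin and Stiefel-Whitney classes. More
precisely, $\mM=\mR_1\sqcup\mR_2\sqcup\mR_3$, and the following hold.
\begin{enumerate}
\item The members of $\mR_1$ are
\begin{align*}
&A(\ell,\rho,k_1,k_2);\\
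&B(\ell,\rho,1,0);\\
&B(\ell,\rho,k_1,0)\quad\text{with $\rho\ne0$ and $4\le2k_1\le\ell$}.
\end{align*}
\item The members of $\mR_2$ are
\begin{align*}
&B(\ell,\rho,k_1,0)\quad\text{with $\rho\ne0$ and $3\le\ell+1\le2k_1$};\\
&B(\ell,0,k_1,0)\quad\text{with $\ell\ge2$ and $k_1\ge2$};\\
&B(\ell,\rho,k_1,k_2)\quad\text{with $\ell\ge2$ and $k_2>0$}.
\end{align*}
\item The members of $\mR_3$ are $B(1,\rho,k_1,k_2)$ with $k_1+k_2\ge2$.
\end{enumerate}
\end{theorem}

\subsection{Preliminaries}

Let $K(\C P^\ell)$ and $KO(\C P^\ell)$ be the Grothendieck rings of complex and
real vector bundles. We use nothing about them beyond their definition: two bundles
have the same class when they become isomorphic after adding a trivial bundle. We
begin with the usual cancellation lemma (cf.\ \cite[Chapter 9]{H}).

\begin{lemma}\label{lem-cancel}
Let $\xi$ and $\xi'$ be complex (resp.\ real) vector bundles over $\C P^\ell$ of
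real rank greater than $2\ell$. If they have the same class in $K(\C P^\ell)$
(resp.\ $KO(\C P^\ell)$), then they are isomorphic.
\end{lemma}

\begin{proof}
It suffices to cancel one trivial line at a time. So let $\xi$ and $\xi'$ be the
quotients of one bundle, of real rank at least $2\ell+2$, by the lines spanned by
two nowhere zero sections. A generic homotopy between these sections has no zero,
because $\C P^\ell\times[0,1]$ has dimension $2\ell+1$. The quotient by the line
that it spans is a bundle over $\C P^\ell\times[0,1]$ whose ends are $\xi$ and
$\xi'$. Hence $\xi\cong\xi'$.
\end{proof}

Put $t=[\gamma_1]\in K(\C P^\ell)$. The $j$-th exterior power of \eqref{euler}
gives $[\Lambda^j\tau]+[\Lambda^{j-1}\tau]=\binom{\ell+1}{j}t^j$. The alternating
sum of these equations is the Koszul relation
\begin{equation}\label{koszul}
(1-t)^{\ell+1}=0.
\end{equation}

\begin{lemma}\label{lem-complex}
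If $n>\ell$ and $\prod_{i=1}^n(1+a_ix)=\prod_{i=1}^n(1+b_ix)$ in $R$, then
$\bigoplus_i\gamma_{a_i}\cong\bigoplus_i\gamma_{b_i}$ as complex bundles.
\end{lemma}

\begin{proof}
By \eqref{koszul} and the binomial series, which also applies to negative
exponents,
\[
\sum_{i=1}^n t^{a_i}
=\sum_{j=0}^{\ell}\Bigl(\sum_{i=1}^n\binom{a_i}{j}\Bigr)(t-1)^j.
\]
Each inner sum is a symmetric polynomial of degree at most $\ell$ in the $a_i$.
This integer is therefore determined by the first $\ell$ elementary symmetric
functions of the $a_i$, which agree with those of the $b_i$. Now apply
Lemma~\ref{lem-cancel}.
\end{proof}

Next, regard $\gamma_a$ as a real bundle and put
$u_a=[\gamma_a]-2\in KO(\C P^\ell)$. Then $u_0=0$ and $u_{-a}=u_a$, and
\eqref{euler} becomes $[\tau]-2\ell=(\ell+1)u_1$.

\begin{lemma}\label{lem-real}
If $\ell\le3$, then $u_a=a^2u_1$ for all $a\in\Z$. If $\ell=1$, then also $2u_1=0$.
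\end{lemma}

\begin{proof}
The tangent bundle of a sphere is stably trivial. For $\C P^1=S^2$ this says that
$2u_1=0$.

By restriction, it is enough to prove the first assertion for $\ell=3$. Consider
the twistor fibration $q\colon\C P^3\to\mathbb{H}P^1=S^4$, which sends a complex
line in $\C^4=\mathbb{H}^2$ to its quaternionic span. The kernel of $dq$ is a real
plane bundle over a simply connected space. It is thus orientable, and so is
isomorphic to some $\gamma_b$. From $\tau\cong\gamma_b\oplus q^*TS^4$ we get
$4u_1=u_b$, and taking $p_1$ gives $b^2=4$. Hence $u_2=4u_1$.

The sequences $u_a$ and $a^2u_1$ therefore agree for $a=-1,0,1,2$. Both satisfy
\[
v_a-4v_{a+1}+6v_{a+2}-4v_{a+3}+v_{a+4}=0\qquad(a\in\Z),
\]
the first because $t^a(1-t)^4=0$, and the second because it is quadratic in $a$.
Four consecutive terms determine a solution of this recurrence, so the sequences
coincide.
\end{proof}

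\section{Proof of the main theorem}\label{sec:4}

Stereographic projection is an $S^1$-equivariant diffeomorphism from
$S(\C_\rho\oplus\R)$ to $\C_\rho\cup\{\infty\}=P(\C_\rho\oplus\C)$. Hence
$B(\ell,\rho,1,0)\cong A(\ell,\rho,1,1)$, and we may assume from now on that
$n\ge2$ in both families. By Section~\ref{sec:2}, the second Betti number is then
$2$ in the family $A$ and $1$ in the family $B$. So the two families can be treated
separately.

\subsection{CASE 1: projective bundles}

The manifold $P(E)$ is unchanged if $E$ is conjugated or tensored with a line
bundle. In particular,
\begin{equation}\label{symmetry}
A(\ell,\rho,k_1,k_2)\cong A(\ell,-\rho,k_1,k_2)\cong A(\ell,\rho,k_2,k_1).
\end{equation}

\begin{proposition}\label{prop-A}
If $M=A(\ell,\rho,k_1,k_2)$ and $M'=A(\ell',\rho',k_1',k_2')$ have isomorphic
cohomology rings, then they are diffeomorphic.
\end{proposition}

\begin{proof}
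Put $m=\ell+1$ and $m'=\ell'+1$, and identify the two rings. Then $\{x,y\}$ and
$\{x',y'\}$ are bases of the same lattice $H^2$, and \eqref{ring-A} gives two
descriptions
\[
I=\langle x^m,f\rangle=\langle (x')^{m'},f'\rangle
\]
of one ideal in $\Z[x,y]=\Z[x',y']$. In this proof, degree means polynomial degree.
The least degree of a non-zero element of $I$ is $d=\min(m,n)=\min(m',n')$. Also
$m+n=m'+n'$, since $\dim M=\dim M'$.

Suppose first that $n<m$ and $n'<m'$. Then $(m,n)=(m',n')$, and $f=\pm f'$ because
each generates the degree $d$ part of $I$. If $f$ is a power of a linear form, then
$\rho=\rho'=0$ and both manifolds are $\C P^{m-1}\times\C P^{n-1}$. Otherwise $f$
has two prime factors. Their multiplicities are $k_1$ and $k_2$, and they span a
sublattice of index $|\rho|$ in $H^2$. Unique factorization gives
$\{k_1,k_2\}=\{k_1',k_2'\}$ and $|\rho|=|\rho'|$, so \eqref{symmetry} applies.

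In the remaining case we may assume that $m'\le n'$, by exchanging $M$ and $M'$ if
necessary. Then $d=m'$ and
\[
(x')^d=ax^m+bf\qquad(a,b\in\Z),
\]
where $a=0$ unless $m=d$, and $b=0$ unless $n=d$.

(i) \emph{Suppose $b=0$.} Then $m=m'$, $n=n'>\ell$ and $x'=\pm x$. It follows that
$y'=\pm(y+rx)$ for some $r\in\Z$. So $f'$ equals, up to sign,
\[
g=(y+rx)^{k_2'}\bigl(y+(r+\sigma)x\bigr)^{k_1'},\qquad\text{where }\sigma=\pm\rho'.
\]
In $R[y]$, the polynomials $f$ and $g$ are monic of degree $n$ and $f$ divides $g$.
They are therefore equal. Setting $y=1$ and applying Lemma~\ref{lem-complex}, we
obtain
$E\cong\gamma_r\otimes(\gamma_\sigma^{\oplus k_1'}\oplus\underline{\C}^{\oplus k_2'})$.
Thus $M\cong A(\ell,\sigma,k_1',k_2')\cong M'$.

(ii) \emph{Suppose $a=0$.} Then $bf=(x')^d$, so $\rho=0$, $f=y^n$ and
$M=\C P^{m-1}\times\C P^{n-1}$. Exchanging the factors presents $M$ as
$A(n-1,0,1,m-1)$ and exchanges $x$ with $y$. This reduces us to (i).

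(iii) \emph{Suppose $ab\ne0$.} Then $m=n=m'=n'=d$. Since $f$ involves $y$, the
forms $x$ and $x'$ are independent. So $bf=(x')^d-ax^d$ has $d$ pairwise
non-proportional linear factors over $\C$. But $f$ has at most two, whence $d=2$
and $\ell=k_1=k_2=k_1'=k_2'=1$. In cohomology we now have
\[
(\alpha x+\beta y)^2=(2\alpha\beta-\rho\beta^2)xy\qquad(\alpha,\beta\in\Z),
\]
so $\rho$ is even exactly when the square of every class in $H^2$ is divisible by
$2$. Hence $\rho=\rho'+2r$ for some $r\in\Z$. Lemma~\ref{lem-complex} gives
$E\cong\gamma_r\otimes E'$, and so $M\cong M'$.
\end{proof}

\subsection{CASE 2: sphere bundles}

Throughout this subsection, $M=B(\ell,\rho,k_1,k_2)$ and
$M'=B(\ell',\rho',k_1',k_2')$ with $n,n'\ge2$. We first show that the ring
remembers the discriminant $e^2$ of the polynomial $z^2-ez$.

\begin{lemma}\label{lem-disc}
Identify $H^*(M)$ with $H^*(M')$ by a ring isomorphism. Then $\ell=\ell'$, $n=n'$,
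$x'=\pm x$ and $e^2=(e')^2$.
\end{lemma}

\begin{proof}
Both $x$ and $x'$ generate $H^2\cong\Z$, so $x'=\pm x$. The last non-zero power of
$x$ determines $\ell$, and the dimension then determines $n$. Both $z$ and $z'$
generate $H^{2n}/\Z x^n\cong\Z$, so $z'=\epsilon z+a$ with $\epsilon=\pm1$ and
$a\in\Z x^n$. Comparing the coefficients of $z$ and $1$ in $(z')^2=e'z'$ gives
$\epsilon e=e'-2a$ and $a^2=e'a$. Therefore $e^2=(e'-2a)^2=(e')^2$.
\end{proof}

\begin{proposition}\label{prop-B}
The following are equivalent.
\begin{enumerate}
\item[(a)] $M$ and $M'$ are diffeomorphic.
\item[(b)] There is a ring isomorphism $H^*(M)\to H^*(M')$ which preserves $w$ if
$\ell=1$, and preserves $p$ if $\ell\ge2$.
\item[(c)] We have $\ell=\ell'$, $n=n'$ and
\begin{alignat*}{2}
k_1\rho&\equiv k_1'\rho'\pmod 2&\qquad&\text{if }\ell=1,\\
k_1\rho^2&=k_1'(\rho')^2&&\text{if }\ell\ge2,\\
k_1\rho^4&=k_1'(\rho')^4&&\text{if }\ell\ge4.
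\end{alignat*}
\end{enumerate}
\end{proposition}

\begin{proof}
Clearly (a) implies (b), and (b) implies (c) by Lemma~\ref{lem-disc} and
\eqref{classes}. Assume (c). To obtain (a), it suffices to show that $E\cong E'$ as
real bundles.

If $\ell\ge2$ and $|\rho|=|\rho'|$, this is evident, since either $\rho=\rho'=0$ or
$k_1=k_1'$. If $\ell\ge2$ and $|\rho|\ne|\rho'|$, then
$k_1\rho^2=k_1'(\rho')^2\ne0$. Hence $k_1\rho^4\ne k_1'(\rho')^4$, which forces
$\ell\le3$. Moreover, $k_1/k_1'$ is a rational square other than $1$, so
$n\ge\max(k_1,k_1')\ge4$.

Thus $\ell\le3$ and $n>\ell$ in all cases that remain, including $\ell=1$. By
Lemma~\ref{lem-real} and (c),
\[
[E]-[E']=\bigl(k_1\rho^2-k_1'(\rho')^2\bigr)u_1=0\quad\text{in }KO(\C P^\ell).
\]
Lemma~\ref{lem-cancel} now gives $E\cong E'$.
\end{proof}

\begin{proposition}\label{prop-rigid}
The manifold $M$ is cohomologically rigid if and only if $e^2\ne0$. If $\ell=1$, it
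is not rigid by the cohomology ring and the Pontrjagin class.
\end{proposition}

\begin{proof}
Suppose that $e^2\ne0$ and $H^*(M)\cong H^*(M')$. Lemma~\ref{lem-disc} gives
$k_2=k_2'=0$, $k_1=k_1'=n$ and $\rho^{2n}=(\rho')^{2n}$. So $\rho'=\pm\rho$ and
$M\cong M'$.

Suppose that $e^2=0$ but $e\ne0$. Then $k_2=0$, $\rho\ne0$ and $\ell\ge n\ge2$. The
class $z'=z+\frac{3^n-1}{2}e$ satisfies $(z')^2=3^nez'$, and $\{1,z'\}$ is an
$R$-basis of $H^*(M)$. Hence $M$ has the cohomology ring of $B(\ell,3\rho,n,0)$.
These two manifolds are not diffeomorphic, by Proposition~\ref{prop-B}.

Finally, suppose that $e=0$. Then $B(\ell,0,1,n-1)$ and $B(\ell,1,1,n-1)$ both have
the cohomology ring of $M$. By Proposition~\ref{prop-B} they are not diffeomorphic
to each other, so one of them is not diffeomorphic to $M$. When $\ell=1$ we are
always in this last case, and all three manifolds have $p=1$. This proves the
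second assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
By Proposition~\ref{prop-A} and the opening paragraph of this section, every
$A(\ell,\rho,k_1,k_2)$ and every $B(\ell,\rho,1,0)$ lies in $\mR_1$. For $n\ge2$,
Propositions~\ref{prop-B} and~\ref{prop-rigid} place $B(\ell,\rho,k_1,k_2)$ in
\[
\mR_1\ \text{ if }e^2\ne0,\qquad
\mR_2\ \text{ if }e^2=0\text{ and }\ell\ge2,\qquad
\mR_3\ \text{ if }\ell=1.
\]
Now $e^2\ne0$ means precisely that $k_2=0$, $\rho\ne0$ and $2k_1\le\ell$. This
yields the three lists. They exhaust $\mM$, so the first assertion of the theorem
follows as well.
\end{proof}

\section{Further study}\label{sec:5}

Lemmas~\ref{lem-cancel} and~\ref{lem-real} allow any number of weights. For
$\ell\le3$ and $n\ge\ell$, they show that the real bundle
$\gamma_{a_1}\oplus\dots\oplus\gamma_{a_n}\oplus\underline{\R}$ depends only on $n$
and $\sum_i a_i^2$. The special feature of $\mM$ is that a single non-zero weight
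forces every non-evident coincidence between sphere bundles into this range. With
several weights this fails, as $3^2+4^2=5^2+0^2$ shows for $(\ell,n)=(3,2)$. Our
method therefore does not settle the following.

\begin{problem}
For which $\ell$ and $n$ do the cohomology ring and the real characteristic classes
determine the diffeomorphism type among the sphere bundles
$S(\gamma_{a_1}\oplus\dots\oplus\gamma_{a_n}\oplus\underline{\R})$ over
$\C P^\ell$?
\end{problem}

\end{document}
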